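\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\tH}{\widehat{H}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator*{\holim}{holim}

\title{The relative Tate diagonal without smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

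\begin{document}
\maketitle

\begin{abstract}
  For a smooth algebra, Lawson identified the target of the
  Lipshitz--Treumann spectral sequence with localized topological
  Hochschild homology. We identify the target without smoothness, in
  particular for every Noetherian algebra: it is dual to the localized
  topological Hochschild homology of the Koszul dual. This gives a
  necessary and sufficient condition for the relative Tate diagonal to
  be an equivalence.

  We also show that the topological Hochschild homology of the algebra
  itself does not determine the target. In every positive
  characteristic we construct a finite-dimensional algebra and bimodule
  for which the spectral sequence is zero, while topological Hochschild
  homology is free of rank one.
\end{abstract}

\section{Introduction}

\subsection*{Singular algebras and the Tate spectral sequence}

The aim of this paper is to find the target of a Tate spectral sequence
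in Hochschild homology when the algebra is not smooth. Fix a perfect
field $\F$ of characteristic $p$. Let $A$ be a differential graded
$\F$-algebra, let $M$ be an $A$-bimodule, and write $M^n$ for the
derived tensor product over $A$ of $n$ copies of $M$. Rotation of the
factors gives a conditionally convergent spectral sequence
\begin{equation}\label{eq:ss}
  \tH^*(C_p;\HH_*(A;M^p)) \Rightarrow \pi_*\bigl(\HH(A;M^p)^{tC_p}\bigr).
\end{equation}
Lipshitz and Treumann introduced it for $p=2$ as a noncommutative form
of Smith theory \cite{LT}. Recall that $\THH_*(\F)=\F[u]$ with $|u|=2$
\cite{HM}. Lawson constructed a \emph{relative $\THH$-diagonal}
\begin{equation}\label{eq:diag}
  \tH^{-*}(C_p;\F)\otimes_{\F[u]}\THH_*(A;M)\to
  \pi_*\bigl(\HH(A;M^p)^{tC_p}\bigr),
\end{equation}
and, following him, we say that $M$ \emph{satisfies Tate descent} if it
is an isomorphism. Call a complex \emph{finite} if its total homology is
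finite-dimensional. Lawson proved that finite bimodules over a
homologically smooth algebra satisfy Tate descent. He deduced that the
target is then Hochschild homology whenever $\THH_*(A;M)$ is
torsion-free \cite[Theorems 1.1--1.3]{Law}.

Smoothness excludes, for example, all finite-dimensional algebras of
infinite global dimension. Our first result removes it. For a left
$A$-module $G$, put
\[
  E=\Hom_A(G,G),\qquad M^!=\Hom_A(M\otimes_A G,G),
\]
with all functors derived. We think of $E$ as the Koszul dual of $A$,
and of the $E$-bimodule $M^!$ as the Koszul dual of $M$.

\begin{thm}\label{thm:main}
  Let $M$ be a nonzero finite $A$-bimodule, and suppose that one of the
  following holds.
  \begin{enumerate}
  \item[(i)] $A$ is smooth, and $G$ is the left module underlying $M$.
  \item[(ii)] $A$ is connective, and each group $\Ext^i_A(N,N')$ between
    finite-dimensional $H_0A$-modules is finite-dimensional. The module
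    $G$ is a finite-dimensional semisimple $H_0A$-module containing
    every composition factor of the left module $H_*M$.
  \end{enumerate}
  Then the spectral sequence \eqref{eq:ss} takes the form
  \[
    \tH^*(C_p;\HH_*(A;M^p))\Rightarrow
    \Hom_{\F[u]}\bigl(\THH_*(E;M^!),\,\tH^{-*}(C_p;\F)\bigr).
  \]
\end{thm}

Case (ii) includes every left Noetherian algebra, and the proof also
applies to singular proper schemes (Example~\ref{exam:schemes}). We will
see that $\THH(A;M)$ is the $\THH(\F)$-linear dual of $\THH(E;M^!)$. In
case (i) the latter is a perfect module, and we recover Lawson's
description. In general, dualizing and inverting $u$ do not commute, and
this accounts exactly for the failure of Tate descent.

\begin{thm}\label{thm:criterion}
  In the situation of Theorem~\ref{thm:main}, let $U_*=\THH_*(E;M^!)$.
  \begin{enumerate}
  \item[(a)] $M$ satisfies Tate descent if and only if, for every $n$,
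    the map $u^k\colon U_{n-2k}\to U_n$ is zero for some $k$.
  \item[(b)] If $U_*$ is torsion-free, then
    $\dim\HH_*(A;M)\le\dim\HH_*(A;M^p)$ in $\mathbb N\cup\{\infty\}$. If
    $U_*$ is free, then the target of \eqref{eq:ss} is isomorphic in each
    degree to $\prod_i\HH_i(A;M)$, and $M$ satisfies Tate descent if and
    only if $\HH(A;M)$ is finite.
  \item[(c)] If $A$ is a finite-dimensional monomial algebra, of any
    global dimension, and $G=A/\rad A$, then $U_*$ is free for every
    finite $M$.
  \end{enumerate}
\end{thm}

\subsection*{The limits of Tate descent}

One would prefer an answer in terms of $\THH(A;M)$ itself. The examples
in Theorem~\ref{thm:criterion}(c) suggest that the target is always a
completion of the source of \eqref{eq:diag}, and that Tate descent holds
as soon as $\HH(A;M)$ and $\HH(A;M^p)$ are finite. Both statements are
false.

\begin{thm}\label{thm:counter}
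  Over every perfect field $\F$ of characteristic $p$, there are a
  finite-dimensional algebra $A$ and a finite-dimensional bimodule $N$,
  both concentrated in degree zero, such that
  \[
    \HH_*(A;N^p)=0
  \]
  and $\THH_*(A;N)$ is a free $\F[u]$-module of rank one.
\end{thm}

The pair $(\F,\F)$ has the same topological Hochschild homology, up to
shift, and a nonzero target. So no construction applied to the module
$\THH(A;M)$ can compute the target for all finite-dimensional algebras.

Lawson's other hypothesis, finiteness of $M$, is easier to remove.

\begin{thm}\label{thm:large}
  If $A$ is smooth, every bimodule whose homology is bounded above
  satisfies Tate descent. If $A$ is also connective, then for every
  bimodule $M$
  \[
    \HH(A;M^p)^{tC_p}\simeq
    \holim_n\ \F^{tC_p}\otimes_{\THH(\F)}\THH(A;\tau_{\le n}M).
  \]
\end{thm}

We work only over a perfect field, whereas \cite[Theorem 1.3]{Law} allows
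any commutative ring spectrum. For algebras that are not smooth, we do
not identify the target outside the class of bimodules in
Definition~\ref{def:adm}.

\subsection*{Cartier isomorphisms and Koszul duality}

When $M=A$ the Tate construction is two copies of periodic cyclic
homology, and Tate descent is a noncommutative Cartier isomorphism. For
smooth proper algebras see Mathew \cite{Mat}; Kaledin has a closely
related comparison for smooth bounded algebras \cite{Kal1}. For singular
algebras, Kaledin \cite{Kal1,Kal2} and Mao \cite{Mao} compare localized
$\THH$ with a differently totalized theory. Here we keep the usual Tate
construction, which is the one computed by \eqref{eq:ss}. For $A=\F$ the
completion in Theorem~\ref{thm:large} is known; compare
\cite[Lemma 11.4]{Rez}.

Koszul duality for Hochschild homology goes back to Jones and McCleary
\cite{JM}, and there are versions for $\THH$ by Campbell \cite{Cam} and
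Bay\i nd\i r--P\'eroux \cite{BP}. Malkiewich proved its compatibility with
cyclotomic structures for loop spaces of finite simply connected
complexes \cite{Mal}. What we add is a description of the Tate
construction, with coefficients, in cases where it differs from
localized $\THH$. As in \cite{Law}, the proof is a thick subcategory
argument. In the construction for Theorem~\ref{thm:counter}, the passage
from exact functors to all functors comes from Mac Lane homology
\cite{PW}, and Proposition~\ref{prop:delay} is modelled on the higher
block presentations of symbolic dynamics \cite{LM}.

\section{The relative diagonal}

Algebras are differential graded over $\F$, and we identify them with
algebras over the Eilenberg--Mac Lane spectrum. An algebra is
\emph{ordinary} if it is concentrated in degree zero. Grading is
homological, tensor products and $\Hom$ are derived, and unadorned tensor
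products are over $\F$. We write $A^e=A\otimes A^\op$ and
$V^*=\Hom_\F(V,\F)$. A complex has \emph{finite type} if its homology is
bounded below and finite-dimensional in each degree.

A \emph{pair} $(A,M)$ is an algebra with a bimodule. A map of pairs
$(A,M)\to(B,N)$ is an algebra map together with a map of $A$-bimodules
$M\to N$. Pairs are tensored factorwise. Put
\[
  X(A,M)=\HH(A;M^p)\simeq\HH(A^{\otimes p};M^{\circlearrowleft p}),\qquad
  T(A,M)=X(A,M)^{tC_p},
\]
where $M^{\circlearrowleft p}$ is $M^{\otimes p}$ with one action twisted
by the cyclic permutation. Write $R=\THH(\F)$ and $K=\F^{tC_p}$. We use
the following results of \cite[\S\S1, 10, 11, 13]{Law}, which build on
the Tate diagonal of \cite{NS}.

\begin{thm}[Lawson]\label{thm:lawson}
  There is a lax symmetric monoidal natural transformation
  $\Delta\colon\THH(A;M)\to T(A,M)$ of functors on pairs, and both
  functors are exact in $M$. On the unit pair, $\Delta$ makes $K$ a free
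  $R[1/u]$-module of rank two. If $A$ is smooth and $M$ is finite, the
  induced map $K\otimes_R\THH(A;M)\to T(A,M)$ is an equivalence.
\end{thm}

We also use the standard equivalences $\THH(A;M)/u\simeq\HH(A;M)$ and
$\THH(\F;V)\simeq R\otimes V$, and the fact that $\THH$ is symmetric
monoidal from pairs to $R$-modules.

\begin{lem}\label{lem:bc}
  Let $A\to B$ be a map of algebras and $N$ a $(B,A)$-bimodule. The map
  of pairs $(A,N)\to(B,N\otimes_AB)$ induces equivalences on $\THH$ and
  on $X$. The same holds with left and right exchanged.
\end{lem}

\begin{proof}
  The assertion about $\THH$ makes sense for any bimodule spectrum $N$.
  Both sides preserve colimits in $N$, and for $N=B\otimes_\Sph A$ the
  map is the identity of $B$. The same argument over $\F$ applies to
  $\HH$. For $X$, apply it to $A^{\otimes p}\to B^{\otimes p}$ and
  $N^{\circlearrowleft p}$.
\end{proof}

\begin{rmk}\label{rmk:cat}
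  The same proof works for small differential graded categories, and
  for $\THH$ of small spectral categories. Together with Morita
  invariance, it gives two cases that we will need.

  If $j\colon A\to B$ is fully faithful and
  $j_!M=B\otimes_AM\otimes_AB$, then $(A,M)\to(B,j_!M)$ induces
  equivalences on $\THH$ and $X$.

  If restriction of modules along $q\colon A\to B$ is fully faithful,
  then $B\otimes_AB\simeq B$. Hence $(q^*M)^n\simeq q^*(M^n)$, and
  $(A,q^*M)\to(B,M)$ induces equivalences on $\THH$ and $X$.
\end{rmk}

The next lemma is a form of the well-known observation that a lift to the
sphere makes $\THH$ free; see \cite[\S3]{Mat}.

\begin{lem}\label{lem:lift}
  Suppose that $A=\F\otimes_\Sph\wt A$ for a ring spectrum $\wt A$. For
  every $A$-bimodule $N$ there are natural equivalences
  \[
    \THH(\wt A;N)\simeq\HH(A;N),\qquad
    R\otimes\THH(\wt A;N)\simeq\THH(A;N).
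  \]
\end{lem}

\begin{proof}
  Compare cyclic bar constructions. In degree $n$ we have
  $N\otimes A^{\otimes n}\simeq N\otimes_\Sph\wt A^{\otimes_\Sph n}$, and
  $N\otimes_\Sph A^{\otimes_\Sph n}$ is obtained from this by extending
  scalars along the inclusion $\F\to\F^{\otimes_\Sph(n+1)}$ of the zeroth
  factor. These inclusions realize to $\F\to R$.
\end{proof}

\begin{lem}\label{lem:limit}
  If $A$ is connective, then $\THH(A;M)$ and $T(A,M)$ are the homotopy
  limits of their values on the truncations $\tau_{\le n}M$.
\end{lem}

\begin{proof}
  By exactness, we must show that the limits of their values on
  $\tau_{>n}M$ vanish. The connectivities of $\THH(A;\tau_{>n}M)$, of
  $X_n=X(A,\tau_{>n}M)$, and of $(X_n)_{hC_p}$ tend to infinity, so these
  towers have limit zero. Finally,
  $\holim X_n^{hC_p}=(\holim X_n)^{hC_p}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
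  By smoothness, $M$ lies in the thick subcategory generated by the
  bimodule $M\otimes A$. Lemma~\ref{lem:bc}, applied to $\F\to A$, reduces
  the first assertion to a pair $(\F,V)$ with $V$ bounded above. Write
  $V\simeq H_*V$ as the filtered colimit of its finite graded subspaces
  $V_\alpha$, which satisfy Tate descent. The complexes
  $V_\alpha^{\otimes p}$ are uniformly bounded above, so both homotopy
  orbits and homotopy fixed points commute with this colimit. Hence $V$
  satisfies Tate descent. The second assertion now follows from
  Lemma~\ref{lem:limit}.
\end{proof}

\section{Koszul duality}

Fix an algebra $A$ and a nonzero finite left module $G$. Let
$E=\Hom_A(G,G)$ and $B=\Hom_\F(G,G)$. We take $G$ and $M$ cofibrant, so
that the following maps exist on the chain level. The commuting actions
on $G$ give an algebra map $A\otimes E\to B$. Evaluation, which sends
$m\otimes f\in M\otimes M^!$ to $g\mapsto f(m\otimes g)$ with the usual
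signs, extends it to a map of pairs
\begin{equation}\label{eq:ev}
  (A,M)\otimes(E,M^!)\to(B,B).
\end{equation}

Since $G$ is finite, $B$ is Morita equivalent to $\F$. Thus
$X(B,B)\simeq\F$, necessarily with trivial action, and we can fix an
equivalence $\THH(B)\simeq R$. By Theorem~\ref{thm:lawson} it induces an
equivalence $T(B,B)\simeq K$ that identifies $\Delta$ with $R\to K$.

Let $U=\THH(E;M^!)$. The map \eqref{eq:ev} gives pairings
\[
  \THH(A;M)\otimes_RU\to R,\qquad
  T(A,M)\otimes_RU\xrightarrow{1\otimes\Delta}
  T(A,M)\otimes_KT(E,M^!)\to K.
\]
Because $\Delta$ is lax monoidal, their adjoints form a commutative square
\begin{equation}\label{eq:square}
  \vcenter{\xymatrix{
      \THH(A;M)\ar[r]^-{\alpha}\ar[d]_\Delta & \Hom_R(U,R)\ar[d]\\
      T(A,M)\ar[r]^-{\beta} & \Hom_R(U,K)
    }}
\end{equation}
in which $\beta$ is $K$-linear. Evaluation is dinatural in $M$, so this is
a square of natural transformations between exact functors of $M$.

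\begin{defn}\label{def:adm}
  A bimodule is \emph{admissible} if it lies in the thick subcategory
  generated by the bimodules $G\otimes Z$, where $Z$ is a right
  $A$-module such that, for $V=Z\otimes_AG$, either
  \begin{itemize}
  \item $V$ is finite, or
  \item $V$ has finite type and $E$ is bounded above.
  \end{itemize}
\end{defn}

\begin{thm}\label{thm:duality}
  If $M$ is admissible, then $\alpha$ and $\beta$ are equivalences.
  Moreover, $U$ lies in the thick subcategory generated by the modules
  $R\otimes V^*$, with $V$ as in Definition~\ref{def:adm}.
\end{thm}

\begin{proof}
  By exactness we may assume that $M=G\otimes Z$. Then
  \[
    M^!=\Hom_A(G\otimes V,G)=\Hom_\F(V,E).
  \]
  The map $E\otimes V^*\to\Hom_\F(V,E)$ is an equivalence: under either
  hypothesis, only finitely many homology groups of $V$ contribute to
  each degree, and they are finite-dimensional. By Lemma~\ref{lem:bc}, the
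  map $(\F,V^*)\to(E,M^!)$ therefore induces an equivalence
  $R\otimes V^*\simeq U$. This proves the last assertion, and lets us
  compute the pairings after restriction to $(\F,V^*)$.

  The bimodule $G\otimes Z$ is a $(B,A)$-bimodule, and
  \[
    (G\otimes Z)\otimes_AB\simeq G\otimes V\otimes G^*\simeq B\otimes V.
  \]
  By Lemma~\ref{lem:bc}, the resulting map $(A,M)\to(B,B\otimes V)$
  induces equivalences on $\THH$ and $T$. The restriction of
  \eqref{eq:ev} sends $(g\otimes z)\otimes\lambda$ to the endomorphism
  $g'\mapsto g\,\lambda(z\otimes g')$, so it factors as
  \[
    (A,M)\otimes(\F,V^*)\to(B,B)\otimes(\F,V)\otimes(\F,V^*)\to(B,B).
  \]
  The second map is induced by $V\otimes V^*\to\F$. Since
  $\THH(B)\simeq R$ and $X(B,B)\simeq\F$, the product maps
  \begin{align*}
    \THH(B)\otimes_R\THH(\F;V)&\to\THH(B;B\otimes V),\\
    T(B,B)\otimes_KT(\F,V)&\to T(B,B\otimes V)
  \end{align*}
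  are equivalences. We have thus identified $\alpha$ and $\beta$ with the
  corresponding maps for $A=G=\F$ and $M=V$, namely
  \[
    \THH(\F;V)\to\Hom_\F(V^*,R),\qquad T(\F,V)\to\Hom_\F(V^*,K).
  \]
  These are identity maps when $V=\F$, and so are equivalences when $V$
  is finite. If $V$ has finite type, each $\tau_{\le n}V$ is finite, and
  $V^*$ is the colimit of the $(\tau_{\le n}V)^*$. The targets are
  therefore the limits of their values on $\tau_{\le n}V$. So are the
  sources, by Lemma~\ref{lem:limit}.
\end{proof}

\begin{prop}\label{prop:adm}
  In both cases of Theorem~\ref{thm:main}, $M$ is admissible.
\end{prop}

\begin{proof}
  In case (i), $M$ lies in the thick subcategory generated by
  $M\otimes A=G\otimes A$, for which $V=G$ is finite.

  In case (ii), $E$ is bounded above because $A$ is connective and $G$ is
  discrete. Using the Postnikov tower and composition series, we may
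  assume that $M$ is a simple $H_0A$-bimodule. Its left and right socles
  are sub-bimodules, so $H_0A$ acts faithfully on the two sides through
  finite-dimensional semisimple quotients $S$ and $S'$. As $\F$ is
  perfect, $S\otimes S'^{\op}$ is semisimple. Hence $M$ is a summand of a
  finite sum of copies of $S\otimes S'$. The left module $S$ is a summand
  of a finite sum of copies of $G$. Finally, $S'\otimes_AG$ is connective
  with dual $\Hom_A(G,S'^*)$, so it has finite type.
\end{proof}

\begin{exam}\label{exam:schemes}
  Suppose that $\Perf(A)\simeq\Perf(W)$ for a proper $\F$-scheme $W$. There
  is a bounded coherent complex $G$ such that $G\boxtimes G$ generates
  $D^b\mathrm{Coh}(W\times W)$ as a thick subcategory \cite[\S6]{Lun}.
  The complex $R\Gamma(W,G\otimes_{\mathcal O_W}G)$ has finite type and
  $E$ is bounded above. So every bounded coherent kernel on $W\times W$
  is admissible.
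\end{exam}

\section{Attaching cells}

We now work toward Theorem~\ref{thm:counter}. The first step takes place
among smooth algebras, where we build a bimodule whose $\THH$ is torsion
and then kill $X$ one free cell at a time.

\begin{defn}
  An algebra $Y$ is \emph{directed} if it is finite and $\Perf(Y)$ has a
  full exceptional collection.
\end{defn}

A finite triangular matrix algebra with directed diagonal entries is
directed. Directed algebras are smooth \cite{LS}, so their finite
bimodules are the same as their perfect bimodules.

\begin{prop}\label{prop:represent}
  Let $Y$ be directed, $N$ a finite bimodule, and $c\in\THH_n(Y;N)$. There
  are a directed algebra $Y^+$, a Verdier localization
  $q\colon\Perf(Y^+)\to\Perf(Y)$, and a map $D\to q^*N$ of finite
  $Y^+$-bimodules such that $\THH(Y^+;D)\simeq\Sigma^nR$ and a generator
  maps to $c\in\THH_n(Y^+;q^*N)\cong\THH_n(Y;N)$.
\end{prop}

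\begin{proof}
  Every small $\infty$-category is a localization of a partially ordered
  set \cite{BK}, \cite[\S6.3.7]{Ker}. Choose such a localization
  $P\to\Perf(Y)$. Modules over the spectral category $\Perf(Y)$ are exact
  functors $\Perf(Y)^\op\to\Sp$. They form a full subcategory of
  $\Fun(P^\op,\Sp)$, which is the category of modules over the spectral
  category $\Sph[P]$. By Remark~\ref{rmk:cat},
  $\THH(\Sph[P];N)\simeq\THH(Y;N)$.

  The class $c$ comes from a finite subset of $P$. Replace $P$ by this
  subset, and adjoin a greatest element, which we send to the zero object.
  The incidence algebra $Y_0=\F[P]$ is directed, and our functor extends
  to an exact $\F$-linear functor $\Phi\colon\Perf(Y_0)\to\Perf(Y)$. Thus
  $c$ is the image of a class
  \[
    c_0\in\THH_n(\Sph[P];\Phi^*N)\cong\HH_n(Y_0;\Phi^*N).
  \]
  The functor $\HH(Y_0;-)$ is corepresented by the finite bimodule
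  $Y_0^\vee=\Hom_{Y_0^e}(Y_0,Y_0^e)$, so $c_0$ is a map
  $D_0=\Sigma^nY_0^\vee\to\Phi^*N$. The complex $\HH(Y_0;Y_0^\vee)$
  computes the Hochschild cohomology of $Y_0$, which is the cohomology of
  the nerve of $P$ \cite{GS}. This nerve is contractible. By
  Lemma~\ref{lem:lift}, $\THH(Y_0;D_0)\simeq\Sigma^nR$, and a generator
  maps to $c$.

  It remains to make $\Phi$ fully faithful. Consider the category of
  triples $(x,y,\Phi x\to y)$ with $x\in\Perf(Y_0)$ and $y\in\Perf(Y)$. It
  is $\Perf(Y^+)$ for a finite triangular matrix algebra $Y^+$ with
  diagonal entries $Y$ and $Y_0$. The functor
  $j(x)=(x,\Phi x,\mathrm{id})$ is fully faithful. The projection $q$ to
  $y$ has the fully faithful left adjoint $y\mapsto(0,y,0)$, so it is a
  Verdier localization. Since $qj=\Phi$, the map $D_0\to j^*q^*N$ has an
  adjoint $D=j_!D_0\to q^*N$. It has the required properties by
  Remark~\ref{rmk:cat}.
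\end{proof}

The next construction changes the $p$th power of a bimodule without
changing the topological Hochschild homology of the bimodule itself.

\begin{prop}\label{prop:delay}
  Let $Y$ be directed, let $M$ and $D$ be finite bimodules, and let
  $f\colon D\to M^p$ be a map. There are a directed algebra $Y'$ and a
  finite bimodule $M'$ with $\THH(Y';M')\simeq\THH(Y;M)$ and an
  equivariant cofiber sequence
  \[
    \F[C_p]\otimes\HH(Y;D)\to X(Y,M)\to X(Y',M'),
  \]
  whose first map is adjoint to $\HH(Y;f)$.
\end{prop}

\begin{proof}
  Take $M$ cofibrant, and put $M^0=Y$ and $M^n=0$ for $n<0$. Define a
  triangular matrix algebra $Y'$, with idempotents $e_0,\dots,e_{p-1}$,
  and a $Y'$-bimodule $L$ by
  \[
    e_iY'e_j=M^{j-i},\qquad e_iLe_j=M^{j-i+1}.
  \]
  All products are given by concatenation. As right modules,
  $e_iL\cong e_{i-1}Y'$ for $i>0$, and $e_0L\cong M\otimes_Ye_0Y'$. By
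  induction on $n$, it follows that
  \begin{equation}\label{eq:powers}
    e_iL^ne_j\simeq M^{j-i+n}.
  \end{equation}

  We claim that the corner inclusion $(Y,M)\to(Y',L)$ at $e_0$ induces
  equivalences on $\THH$ and $X$. The algebra $Y'$ is a tensor algebra over
  $Y^{\times p}$, so there is a cofiber sequence of bimodules
  \[
    \bigoplus_{i=0}^{p-2}Y'e_i\otimes_YM\otimes_Ye_{i+1}Y'\to
    \bigoplus_{i=0}^{p-1}Y'e_i\otimes_Ye_iY'\to Y'.
  \]
  Consequently $\THH(Y';L^n)$ is the homotopy colimit of the zigzag formed
  by the maps
  \[
    \THH(Y;e_iL^ne_i)\leftarrow\THH(Y;M\otimes_Ye_{i+1}L^ne_i)\to
    \THH(Y;e_{i+1}L^ne_{i+1})
  \]
  for $0\le i\le p-2$. These are given by left multiplication, and by
  rotation followed by right multiplication. For $n\ge1$ they are
  equivalences by \eqref{eq:powers}, so the inclusion of the term $i=0$ is
  an equivalence. The claim follows by taking $n=1$, and by taking $n=p$
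  and reducing modulo $u$.

  Since $e_0Le_{p-1}=M^p$, the map $f$ induces a map
  \[
    D'=Y'e_0\otimes_YD\otimes_Ye_{p-1}Y'\to L.
  \]
  Let $M'$ be its cofiber. By \eqref{eq:powers}, $e_{p-1}L^ke_0$ vanishes
  for $0\le k\le p-2$ and is $Y$ for $k=p-1$. Hence
  \[
    \THH(Y';D')=0,\qquad
    \HH(Y';D'\otimes_{Y'}L^{p-1})\simeq\HH(Y;D),
  \]
  and $D'\otimes_{Y'}L^k\otimes_{Y'}D'=0$ for $0\le k\le p-2$. The first
  equation gives $\THH(Y';M')\simeq\THH(Y;M)$.

  Filter $X(Y',M')$ equivariantly by the number of factors $\Sigma D'$ that
  occur. The bottom term is $X(Y',L)\simeq X(Y,M)$. The terms with at least
  two such factors vanish. The terms with exactly one are freely permuted,
  and their sum is $\F[C_p]\otimes\Sigma\HH(Y;D)$. They are attached by
  the map induced by
  \[
    D\xrightarrow{f}e_0Le_{p-1}\otimes_Ye_{p-1}L^{p-1}e_0\to
    e_0L^pe_0\simeq M^p,
  \]
  and this composite is $f$.
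\end{proof}

\begin{thm}\label{thm:vanishing}
  There are an ordinary directed algebra $Y$ and a finite bimodule $M$ such
  that $\THH(Y;M)\simeq R/u$ and $X(Y,M)=0$.
\end{thm}

\begin{proof}
  Apply Proposition~\ref{prop:represent} to $u\in\THH_2(\F;\F)$ and take
  the cofiber of the resulting map of bimodules. This gives a directed
  algebra $Y$ and a finite bimodule $M$ with $\THH(Y;M)\simeq R/u$. By
  Theorem~\ref{thm:lawson}, $T(Y,M)=0$.

  A finite complex of $\F[C_p]$-modules with vanishing Tate cohomology is
  perfect. So $X(Y,M)$ is represented by a bounded minimal complex of
  finitely generated free $\F[C_p]$-modules. Suppose that it is nonzero,
  and choose a basis element in its lowest degree $n$. This element is a
  cycle. The $R$-module $\THH(Y;M^p)$ is perfect, hence bounded below, so
  its lowest homotopy group agrees with that of its reduction modulo $u$.
  Our cycle therefore lifts to a class $c\in\THH_n(Y;M^p)$.

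  Apply Proposition~\ref{prop:represent} to $c$, and replace $(Y,M)$ by
  $(Y^+,q^*M)$. This changes neither $\THH$ nor $X$. We now have a map
  $D\to M^p$ with $\HH(Y;D)\simeq\Sigma^n\F$, carrying a generator to the
  chosen cycle. Proposition~\ref{prop:delay} produces a pair with the same
  $\THH$, whose complex $X$ is the quotient of the old one by the free
  module on that cycle. After finitely many steps, $X=0$.

  Finally, we make $Y$ ordinary. By a theorem of Orlov
  \cite[Theorem 5.8]{Orl}, a proper differential graded category with a
  full exceptional collection embeds fully faithfully in $\Perf(W)$, where
  $W$ is a tower of projective bundles over $\F$. Such a tower has a full
  strong exceptional collection of line bundles. Indeed, at each stage
  one pulls back the previous collection and tensors it with powers of
  $\mathcal O(1)$, normalized to be sufficiently positive that Serre
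  vanishing applies. Thus $\Perf(W)\simeq\Perf(Y_1)$ for an ordinary
  directed algebra $Y_1$. Writing $j$ for the embedding, the pair
  $(Y_1,j_!M)$ has the same $\THH$ and $X$ by Remark~\ref{rmk:cat}.
\end{proof}

\section{Failure of Tate descent}

We pass from the pair of Theorem~\ref{thm:vanishing} to an infinite
periodic complex of bimodules, and then encode that complex in a singular
algebra.

\begin{prop}\label{prop:periodic}
  There are an ordinary directed algebra $Y$ and a bounded below complex
  $C$ of finite-dimensional $Y$-bimodules with the following properties.
  \begin{enumerate}
  \item There is a chain map $u\colon C\to C$ of bimodules, of degree $2$,
    which is bijective in all sufficiently large degrees.
  \item $X(Y,C)=0$, and $\THH(Y;C)\simeq R$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Take $(Y,M)$ as in Theorem~\ref{thm:vanishing}. The functor $\THH(Y;-)$
  from $Y^e$-modules to $R$-modules preserves colimits. It is $\F$-linear,
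  as one sees by tensoring with pairs $(\F,V)$. By Morita theory
  \cite[\S4.8.4]{HA}, it has the form $\Theta\otimes_{Y^e}-$, where
  $\Theta=\THH(Y;Y^e)$ is a connective $Y$-bimodule with a commuting action
  of $R$. Since $\THH/u\simeq\HH$, we have $\Theta/u\simeq Y$.

  Put $C=\Theta\otimes_YM$. As an associative $\F$-algebra, $R$ is free on
  $u$. So $C$ is a bounded below differential graded $Y^e[u]$-module with
  $C/u\simeq M$. Replace $C$ by its minimal semiprojective resolution. As a
  graded module this is $Q\otimes\F[u]$, with $Q$ a graded projective
  $Y^e$-module. Its reduction modulo $u$ is the minimal projective
  resolution of $M$. Since $M$ is perfect, $Q$ is finite-dimensional, and
  (1) follows.

  Next,
  \[
    \HH(Y;C)\simeq\Theta\otimes_{Y^e}M\simeq\THH(Y;M)\simeq\F.
  \]
  Thus $\THH(Y;C)$ is a bounded below $R$-module whose reduction modulo $u$
  is $\F$, and so it is equivalent to $R$.

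  Each $C/u^k$ is a finite extension of shifts of $M$. Hence $X(Y,C/u^k)$
  is a finite extension of shifts of $\HH(Y;M^p)=0$, and vanishes. As $C$
  is bounded below and $Y$ is ordinary, the connectivity of
  $X(Y,C)\to X(Y,C/u^k)$ tends to infinity with $k$. Therefore $X(Y,C)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
  Take $(Y,C)$ as in Proposition~\ref{prop:periodic}, and shift $C$ into
  nonnegative degrees. Choose $b\ge0$ such that $u\colon C_n\to C_{n+2}$ is
  bijective for $n\ge b$. Let $\Lambda$ be the algebra of the quiver
  \[
    0\leftarrow1\leftarrow\cdots\leftarrow b\leftrightarrows b+1,
  \]
  modulo all paths of length two. Make $N=C_0\oplus\dots\oplus C_{b+1}$ a
  left $\Lambda$-module by letting each arrow $i\to i-1$ act by the
  differential $d$, and the arrow $b\to b+1$ by $du$. The relations hold
  because $d^2=0$ and $du=ud$. This action commutes with the $Y$-bimodule
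  structure.

  Let $\Lambda\to\F$ be the character at the vertex $0$. The minimal
  projective resolution of the right module $\F$ has one indecomposable
  projective in each degree, at the vertices
  \[
    0,\ 1,\ \dots,\ b,\ b+1,\ b,\ b+1,\ \dots.
  \]
  Tensoring it with $N$ gives the complex
  \[
    C_0\xleftarrow{d}\cdots\xleftarrow{d}C_{b+1}\xleftarrow{du}C_b
    \xleftarrow{d}C_{b+1}\xleftarrow{du}\cdots,
  \]
  which powers of $u$ identify with $C$. So $\F\otimes_\Lambda N\simeq C$.

  Put $A=\Lambda\otimes Y$. Then $N$ is an $(A,Y)$-bimodule, and we regard
  it as an $A$-bimodule through the map $A\to Y$ given by the character. We
  have $Y\otimes_AN\simeq C$. By Lemma~\ref{lem:bc}, $(A,N)$ and $(Y,C)$
  have the same $\THH$ and the same $X$. Thus $X(A,N)=0$, and $\THH(A;N)$
  is a shift of $R$.
\end{proof}

\section{Spectral sequences}

It remains to read off the first two theorems from
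Theorem~\ref{thm:duality}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Proposition~\ref{prop:adm} and Theorem~\ref{thm:duality}, the target
  of \eqref{eq:ss} is $\pi_*\Hom_R(U,K)$. Since $u$ acts invertibly on
  $K_*=\tH^{-*}(C_p;\F)$, this graded $\F[u]$-module is injective. Hence
  $\pi_*\Hom_R(U,K)\cong\Hom_{\F[u]}(U_*,K_*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
  (a) The square \eqref{eq:square} identifies the relative diagonal with
  the canonical map $K\otimes_R\Hom_R(U,R)\to\Hom_R(U,K)$. This is a sum of
  two shifts of
  \[
    \Hom_R(U,R)[1/u]\to\Hom_R(U,R[1/u]),
  \]
  whose cofiber is $\Hom_R(U,R[1/u]/R)[1/u]$. Up to shift,
  $\F[u^{\pm1}]/\F[u]$ is the graded dual of $\F[u]$. So the homotopy of the
  cofiber is a shift of the graded dual of $U_*$ with $u$ inverted.

  It vanishes exactly when every linear functional on every $U_n$ kills
  some member of the decreasing chain of subspaces $u^kU_{n-2k}$. This
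  holds if each chain reaches zero. Suppose that some chain does not.
  Either it stabilizes at a nonzero subspace, or there are linearly
  independent vectors lying arbitrarily far down it. In both cases some
  functional is nonzero on every member.

  (b) Let $W=U/u$. By the last assertion of Theorem~\ref{thm:duality}, the
  homology of $W$ is bounded above and finite-dimensional in each degree.
  Reducing $\alpha$ modulo $u$ gives $\HH(A;M)\simeq W^*$.

  If $U_*$ is torsion-free, then $H_*W=U_*/u$, and lifts of a homogeneous
  basis are linearly independent over $\F[u]$. So the rank of $U_*$ is at
  least $\dim\HH_*(A;M)$. Since $K_*$ is one-dimensional in each degree,
  each degree of $\Hom_{\F[u]}(U_*,K_*)$ has dimension at least this rank.
  If $\HH(A;M^p)$ is finite, the spectral sequence bounds that dimension
  above by $\dim\HH_*(A;M^p)$. This proves the inequality.

  If $U_*$ is free, then $U_*\cong\F[u]\otimes H_*W$. The degree $n$ part of
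  the target is $\prod_i\HH_i(A;M)\otimes K_{n-i}$, with the tensor product
  taken along the Frobenius of $\F$. The condition in (a) says that $H_*W$
  is bounded below, which holds exactly when $W$ is finite.

  (c) The nonzero paths of $A$ form a basis, and the product of two of them
  is a basis element or zero. Taking one sphere for each nonzero path gives
  a ring spectrum $\wt A$, graded by path length, with
  $A=\F\otimes_\Sph\wt A$. Let $\wt G$ be its part of weight zero, and let
  $\wt E$ be the direct sum over all weights of the spectra of graded
  $\wt A$-module maps from $\wt G$ to itself.

  The normalized bar resolution of $\wt G$, relative to the weight zero
  part, has finitely many cells generated in each weight. So each weight
  piece of $\wt E$ is a finite limit, and commutes with base change to
  $\F$. Each $\Ext^i_A(G,G)$ is finite-dimensional, so $E$ is the direct sum
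  of its weight pieces. Therefore $E\simeq\F\otimes_\Sph\wt E$, and $U_*$ is
  free by Lemma~\ref{lem:lift}.
\end{proof}

\begin{rmk}
  For the pair of Theorem~\ref{thm:counter}, the target vanishes, so $U_*$
  is torsion. Since $U/u$ is one-dimensional, $U_*$ is a shift of
  $\F[u^{\pm1}]/\F[u]$. The $R$-linear dual of $U$ is then free of rank one,
  although $U[1/u]=0$. This is the information that is lost in passing
  from $\THH(E;N^!)$ to $\THH(A;N)$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BK} C.~Barwick and D.~M. Kan, \emph{Relative categories: another
    model for the homotopy theory of homotopy theories}, Indag. Math. 23
  (2012).

\bibitem{BP} H.~\"O. Bay\i nd\i r and M.~P\'eroux, \emph{Spanier--Whitehead
    duality for topological coHochschild homology}, arXiv:2012.03966.

\bibitem{Cam} J.~A. Campbell, \emph{Derived Koszul duality and topological
    Hochschild homology}, arXiv:1401.5147.

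\bibitem{GS} M.~Gerstenhaber and S.~D. Schack, \emph{Simplicial cohomology
    is Hochschild cohomology}, J. Pure Appl. Algebra 30 (1983).

\bibitem{HM} L.~Hesselholt and I.~Madsen, \emph{On the $K$-theory of finite
    algebras over Witt vectors of perfect fields}, Topology 36 (1997).

\bibitem{JM} J.~D.~S. Jones and J.~McCleary, \emph{Hochschild homology,
    cyclic homology, and the cobar construction}, Adams Memorial Symposium
  on Algebraic Topology 1, Cambridge Univ. Press, 1992.

\bibitem{Kal1} D.~Kaledin, \emph{Co-periodic cyclic homology},
  arXiv:1509.08784.

\bibitem{Kal2} D.~Kaledin, \emph{Trace theories, B\"okstedt periodicity and
    Bott periodicity}, arXiv:2004.04279.

\bibitem{Law} T.~Lawson, \emph{Unwinding the relative Tate diagonal},
  arXiv:2002.02034.

\bibitem{LM} D.~Lind and B.~Marcus, \emph{An introduction to symbolic
    dynamics and coding}, Cambridge Univ. Press, 1995.

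\bibitem{LT} R.~Lipshitz and D.~Treumann, \emph{Noncommutative Hodge-to-de
    Rham spectral sequence and the Heegaard Floer homology of double
    covers}, J. Eur. Math. Soc. 18 (2016), 281--325.

\bibitem{Lun} V.~A. Lunts, \emph{Categorical resolution of singularities},
  J. Algebra 323 (2010).

\bibitem{LS} V.~A. Lunts and O.~M. Schn\"urer, \emph{Smoothness of
    equivariant derived categories}, Proc. Lond. Math. Soc. 108 (2014).

\bibitem{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{Ker} J.~Lurie, \emph{Kerodon}, \url{https://kerodon.net}.

\bibitem{Mal} C.~Malkiewich, \emph{Cyclotomic structure in the topological
    Hochschild homology of $DX$}, arXiv:1505.06778.

\bibitem{Mao} Z.~Mao, \emph{Equivariant aspects of de-completing cyclic
    homology}, arXiv:2410.05994.

\bibitem{Mat} A.~Mathew, \emph{Kaledin's degeneration theorem and
    topological Hochschild homology}, arXiv:1710.09045.

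\bibitem{NS} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic
    homology}, Acta Math. 221 (2018).

\bibitem{Orl} D.~Orlov, \emph{Smooth and proper noncommutative schemes and
    gluing of DG categories}, Adv. Math. 302 (2016).

\bibitem{PW} T.~Pirashvili and F.~Waldhausen, \emph{Mac Lane homology and
    topological Hochschild homology}, J. Pure Appl. Algebra 82 (1992).

\bibitem{Rez} S.~Rezchikov, \emph{Noncommutative Cartier formulae},
  arXiv:2607.05360.

\end{thebibliography}

\end{document}
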